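\documentclass{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\def\A{{\mathbb A}}
\def\P{{\mathbb P}}
\def\fF{{\mathbb F}}
\def\E{{\mathscr E}}
\def\sO{{\mathscr O}}
\def\cM{{\mathcal M}}
\def\cC{{\mathcal C}}
\def\fm{{\mathfrak m}}
\def\rd{{\mathrm d}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{sit}[thm]{Situation}
\theoremstyle{remark}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Counting Logarithmic Connections With Vanishing $p$-Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Osserman's correspondence between
rank $2$ logarithmic connections on $\P^1$ with vanishing $p$-curvature and
rational functions with prescribed ramification, including rigidity and
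enumeration at general points. The Schwarzian derivative embeds the functions
in the connections, and one hypergeometric recurrence shows that there are at
least as many functions as connections.
\end{abstract}
\maketitle

\section{Introduction}

We give an elementary proof of the main theorem of Osserman's paper
\cite{os10}, which matches certain connections on $\P^1$ in characteristic $p$
with ramified self-maps of $\P^1$. The original proof recovers the map from the
kernel of the connection, and then appeals to the enumeration of maps in
\cite{os7}. We need neither step. We send maps injectively to connections, and
show that at general points the same number bounds the maps from below and the
connections from above. Surjectivity and the count follow together, and the
equations which give the upper bound also give rigidity.

The number in question is defined as follows. Call a triple $(a,b,c)$ of odd
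integers between $0$ and $p$ {\bf admissible} if
$$|a-b|<c<a+b \quad\text{and}\quad a+b+c<2p.$$
This is symmetric in $a,b,c$. Let $N(a,b,c)$ be $1$ for admissible triples and
$0$ for the others, and for $n>3$ put
\begin{equation}\label{recursion}
N(e_1,\dots,e_n)=\sum_{(m,\,e_{n-1},\,e_n)\text{ admissible}}
N(e_1,\dots,e_{n-2},m).
\end{equation}
This is the recursive formula of \cite[Thm.~1.4]{os7}, with the sum indexed by
the new ramification index $m$ rather than by the new degree.

\begin{thm}[{\cite[Thm.~1.1]{os10}}]\label{main}
Let $k$ be an algebraically closed field of characteristic $p>2$, and let
$P_1,\dots,P_n$ be $n>0$ distinct points of $\P^1_k$. Take $\delta\in\{0,1\}$
congruent to $n$ modulo $2$, and put $d=\frac{n+\delta p}{2}-1$ and
$\E=\sO(\delta p-d)\oplus\sO(d)$.

Let $\cM$ be the set of pairs $(\{\alpha_i\},f)$, where the $\alpha_i$ are
integers with $1\le\alpha_i\le\frac{p-1}{2}$, and $f$ is a separable rational
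function of degree $n\frac{p-1}{2}+1-\sum_i\alpha_i$, ramified to order at least
$e_i:=p-2\alpha_i$ at each $P_i$, and taken up to fractional linear
transformation. Let $\cC$ be the set of transport classes of connections on $\E$
which have trivial determinant, vanishing $p$-curvature and simple poles at the
$P_i$, and which do not preserve $\sO(d)$.
\begin{enumerate}
\item[(i)] There is a natural injection $\cM\to\cC$. The connection attached to
$(\{\alpha_i\},f)$ has residue eigenvalues $\pm\alpha_i$ at $P_i$.
\item[(ii)] For general $P_i$ it is a bijection, and it is also a bijection on
first-order deformations. Neither the maps nor the connections have non-trivial
deformations.
\item[(iii)] For general $P_i$ and $n\ge3$, there are exactly $N(e_1,\dots,e_n)$
classes with given $\alpha_i$.
\end{enumerate}
\end{thm}

The terminology is that of \cite{os10}. Transport is the action of the
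automorphisms of $\E$, and trivial determinant means that the induced connection
on $\det\E\cong\sO(\delta p)$ is its unique regular connection. A deformation is
an object of the same kind over $k[\epsilon]$, $\epsilon^2=0$, with $\E$ and the
$P_i$ held fixed.

\begin{notn}
We put $h=\frac{p-1}{2}$. The letter $R$ stands for either $k$ or $k[\epsilon]$,
and $R(x)=R\otimes_k k(x)$. A {\bf type} is a tuple $e=(e_1,\dots,e_n)$ of odd
integers between $0$ and $p$; it carries the same information as the $\alpha_i$.
\end{notn}

\begin{defn}
An {\bf oper} over $R$ is a connection on $\E\otimes R$ with trivial determinant,
with at most simple poles at the $P_i$ and no other poles, and not preserving
$\sO(d)$ modulo $\epsilon$. It is {\bf dormant} if its $p$-curvature vanishes.
\end{defn}

Section \ref{s-normal} replaces opers by scalar differential equations, and
Section \ref{s-maps} constructs the injection. Section \ref{s-hyper} treats three
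points, and Section \ref{s-count} deduces the two bounds and the theorem. Besides
Hensel's lemma and Chevalley's constructibility theorem, we quote only Cartier's
theorem \cite[Thm.~5.1]{ka1}, in this form: a connection on $k(x)^2$ with
vanishing $p$-curvature has a basis of horizontal vectors.

The closest earlier work is that of Osserman and Mochizuki. The count in
\cite{os7} uses limit linear series, the finiteness of the set of tame covers
with given branching, and a study of separable maps with inseparable limits. The
connections can instead be counted using Mochizuki's theorem that their moduli
stack is finite and flat over $\overline{\cM}_{0,n}$, and \'etale over totally
degenerate curves; see \cite[Thm.~II.2.8]{mo}, \cite{os6}, and for later
developments \cite{wa1}. Our upper bound is the unramifiedness part of that
degeneration, carried out in a coordinate. The three-point criterion is
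classical; see Katz \cite[\S6]{ka2}, Ihara \cite{ih} and
\cite[Thm.~IV.2.3]{mo}. Our lower bound adapts to characteristic $p$ the
construction of solutions of the Bethe equations due to Reshetikhin and Varchenko
\cite[\S9]{rv}, which Scherbak and Varchenko \cite{sv} combined with an upper
bound to count complex Fuchsian equations. Bethe equations modulo $p$ are related
to pencils of polynomials in \cite{va} and to dormant opers in \cite{wa2}. Our
contribution is to take the two bounds on opposite sides of the correspondence,
so that we never need an inverse construction, a limit of maps, or flatness. We
do not reprove the classification at special points given in
\cite[Thm.~6.7]{os10}.

\section{A Normal Form on $\P^1$}\label{s-normal}

In this section we show that an oper is determined up to transport by a single
rational function, and we compute its residues and $p$-curvature. The case $n=1$
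is left to the end of the paper.

\begin{sit}
We assume $n\ge2$, and choose a coordinate $x$ with $P_1=0$ and $P_n=\infty$. For
$1<j<n$ we write $\lambda_j=x(P_j)$, and we put
$$\Delta=P_2+\dots+P_{n-1},\qquad \theta=x\frac{\rd}{\rd x},\qquad
u_j=\frac{x}{x-\lambda_j}.$$
Then $\theta^p=\theta$ and $\theta u_j=u_j-u_j^2$. With $\ell=(\delta+2-n)/2$,
comparison of degrees lets us take
$$\E=\sO(h\Delta+p\ell P_n)\oplus\sO((h+1)\Delta+p\ell P_n),$$
so that sections of $\E$ are columns of rational functions.
\end{sit}

A {\bf potential} is an element $Q$ of $H^0(\sO(2\Delta))\otimes R$. It can be
written uniquely as
\begin{equation}\label{potential}
4Q=\beta_1+\sum_{j=2}^{n-1}\Bigl((\beta_j-\beta_{j-1})u_j
+(\kappa_j-1)(u_j^2-u_j)\Bigr)
\end{equation}
with coefficients in $R$. We set $\kappa_1=\beta_1=4Q(0)$ and
$\kappa_n=\beta_{n-1}=4Q(\infty)$, and say that $Q$ has {\bf type} $e$ if
$\kappa_i=e_i^2$ for all $i$. To $Q$ we attach the connection
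$$\nabla_Q=\rd-M_Q\frac{\rd x}{x},\qquad
M_Q=\begin{bmatrix}0&1\\Q&0\end{bmatrix}.$$
Its horizontal sections are the columns $(\eta,\theta\eta)$ with
$\theta^2\eta=Q\eta$. We call $Q$ dormant if $\nabla_Q$ is.

\begin{prop}\label{normal}
Each $\nabla_Q$ is an oper, and each oper over $R$ is transport equivalent to
exactly one $\nabla_Q$. Every dormant potential over $R$ has a type $e$, and the
residue of $\nabla_Q$ at $P_i$ then has eigenvalues $\pm e_i/2=\mp\alpha_i$.
\end{prop}

\begin{proof}
The connection $\rd$ on $\E$ is logarithmic with trivial determinant, and
$\Omega^1(\sum P_i)=\sO(\Delta)\,\rd x/x$. So the opers are the connections
$$\rd-\begin{bmatrix}a&b\\c&-a\end{bmatrix}\frac{\rd x}{x},\qquad
a\in H^0(\sO(\Delta))\otimes R,\quad b\in R^*,\quad
c\in H^0(\sO(2\Delta))\otimes R.$$
The automorphism $(y,z)\mapsto(y,ay+bz)$ of $\E$ carries this to $\nabla_Q$ with
$Q=\theta a+a^2+bc$.

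The residues $\rho_i$ of $\nabla_Q$ are $\rho_1=-M_Q(0)$, $\rho_n=M_Q(\infty)$
and, in the frame $(u_j^h,0)$, $(0,u_j^{h+1})$ at $P_j$,
$$\rho_j=\begin{bmatrix}1/2&-1\\(1-\kappa_j)/4&-1/2\end{bmatrix}.$$
In all cases $\rho_i$ is traceless, has a unit entry, and satisfies
$\rho_i^2=\kappa_i/4$.

Suppose that an automorphism $S$ carries $\nabla_Q$ to $\nabla_{\tilde Q}$, that
is, $\theta S+SM_Q=M_{\tilde Q}S$. If $n>2$, then $S$ is lower triangular with
constant diagonal, and the top row of this equation shows that $S$ is scalar. If
$n=2$, then $Q$ is the constant $\rho_1^2$, which is invariant under transport.
Either way $\tilde Q=Q$.

For a local coordinate $t$ at $P_i$, the operator $\nabla_{t\partial_t}$ acts on
the fiber at $P_i$ as $\rho_i$. Dormancy therefore gives
$0=\rho_i^p-\rho_i=(\kappa_i^h-1)\rho_i$, so $\kappa_i^h=1$. The polynomial
$X^h-1$ has $h$ simple roots, namely the squares of the odd integers between $0$
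and $p$. Hence $\kappa_i$ is one of these, even when $R=k[\epsilon]$.
\end{proof}

In particular a dormant oper has a genuine pole at every $P_i$, and $\cC$ is
identified with the set of dormant potentials over $k$. The $p$-curvature of
$\nabla_Q$, evaluated on $\theta$, is the $R(x)$-linear operator
$$\Psi=(\theta-M_Q)^p-(\theta-M_Q).$$

\begin{lem}\label{pcurv}
The entries of $\Psi$ are universal polynomials over $\fF_p$ in
$Q,\theta Q,\theta^2Q,\dots$. The upper right entry $\psi$ has degree at most
$h$, and it becomes $1-Q^h$ when all $\theta^rQ$ with $r>0$ are set equal to
zero.
\end{lem}

\begin{proof}
The operator $\theta-M_Q$ sends $(y,z)$ to $(\theta y-z,\theta z-Qy)$, which gives
the first claim. After $i$ steps starting from $(0,1)$, the two entries have
degrees at most $(i-1)/2$ and $i/2$. Finally, if $\theta Q=0$ then
$\Psi=M_Q-M_Q^p=(1-Q^h)M_Q$.
\end{proof}

\section{From Maps to Connections}\label{s-maps}

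We now attach a dormant potential to each map. Working over $R$ takes care of
deformations at the same time.

\begin{notn}
Fix a type $e$, and define $D$ by $2D-2=\sum_i(e_i-1)$; this is the degree in
Theorem \ref{main}. A {\bf map of type $e$} is a self-map of $\P^1_R$ of degree
$D$, separable modulo $\epsilon$, and ramified to order at least $e_i$ at each
$P_i$. We write $[y,z]=y'z-yz'$, and
$$W=x^{e_1-1}\prod_{j=2}^{n-1}(x-\lambda_j)^{e_j-1},\qquad g=(xW)^h,\qquad
\omega=e_1+\sum_{j=2}^{n-1}(e_j-1)u_j.$$
\end{notn}

Since $\theta g=-\omega g/2$ and $g^2x=(xW)^p/W$, we have for all $y,z\in R(x)$
\begin{align}
4\theta^2(gy)&=g\bigl(4\theta^2y-4\omega\,\theta y
+(\omega^2-2\theta\omega)y\bigr),\label{twist}\\
gz\,\theta^2(gy)-gy\,\theta^2(gz)&=(xW)^p\,\theta\bigl([y,z]/W\bigr).
\label{wronskian}
\end{align}

\begin{prop}\label{inject}
Let $f=F/G$ be a map of type $e$ over $R$, with $F,G$ polynomials of degree at
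most $D$. There is a unique $Q_f\in R(x)$ such that $gF$ and $gG$ both satisfy
$\theta^2\eta=Q_f\eta$, and it is a dormant potential of type $e$. Two maps have
the same potential if and only if they have the same type and differ by a
fractional linear transformation over $R$.
\end{prop}

\begin{proof}
The ramification conditions show that $[F,G]$ is divisible by $W$ and has degree
at most $2D-1-e_n=\deg W$. By separability, $[F,G]/W\in R^*$. So
\eqref{wronskian} gives $\theta^2(gF)/gF=\theta^2(gG)/gG$. This common value is
$Q_f$, and it depends only on the module $RF+RG$.

At any finite point one of $F,G$ is invertible. Taking it as $y$ in
\eqref{twist}, we see that $Q_f$ has finite poles only on $\Delta$, of order at
most two, that $4Q_f(0)=e_1^2$, and that the coefficient of $u_j^2$ in $4Q_f$ is
$(e_j-1)^2+2(e_j-1)=e_j^2-1$. At infinity we take as $y$ whichever of $F,G$ has a
unit coefficient of $x^D$, and find $4Q_f(\infty)=(2D-\omega(\infty))^2=e_n^2$.
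Thus $Q_f$ is a potential of type $e$. The solutions $gF$ and $gG$ give a
horizontal basis of $R(x)^2$, so $\Psi=0$.

Suppose that $\tilde f=\tilde F/\tilde G$ has the same potential as $f$, and hence
the same type. For $y,z\in\{F,G,\tilde F,\tilde G\}$, the function $[y,z]/W$ is
killed by $\theta$, by \eqref{wronskian}. The orders of its poles are therefore
multiples of $p$. But it has poles only at the $P_i$, of order at most $e_i-1<p$,
so it lies in $R$. The identity $[F,G]\,y=[y,G]\,F+[F,y]\,G$ now shows that
$\tilde F,\tilde G\in RF+RG$. By symmetry, $R\tilde F+R\tilde G=RF+RG$.
\end{proof}

\begin{rem}\label{natural}
The class of $\nabla_{Q_f}$ is the only one containing an oper with two horizontal
rational sections whose images in $\E/\sO(d)$ have ratio $f$. Indeed, if $\eta$
and $f\eta$ both solve $\theta^2\eta=Q\eta$, then $\theta(\eta^2\theta f)=0$. This
determines $\theta\eta/\eta$, and hence $Q$; one finds
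$Q=\frac14-\frac12x^2\{f,x\}$, where $\{f,x\}$ is the Schwarzian derivative. So
our construction is independent of all choices, and agrees with that of
\cite{os10}.
\end{rem}

\section{Hypergeometric Calculations}\label{s-hyper}

Throughout this section the marked points are $0,1,\infty$, the type is
$(a,b,c)$, and $u=x/(x-1)$. We prove one lemma for each of our two bounds. There
is just one potential of this type, given by
$$4Q_{abc}=a^2+(c^2-a^2)u+(b^2-1)(u^2-u).$$
Put $s=(a+b-c-1)/2$, an integer. Admissibility of $(a,b,c)$ is equivalent to
\begin{equation}\label{interlace}
0\le s<a\le s+c<p,
\end{equation}
and the third inequality here says that $s<b$.

We have $\omega=a+(b-1)u$ and $\omega^2-2\theta\omega-4Q_{abc}=4s(s+c)u$. By
\eqref{twist}, $\eta=gy$ solves $\theta^2\eta=Q_{abc}\eta$ if and only if $Ly=0$,
where
\begin{align*}
Ly&=(x-1)\bigl(\theta^2y-\omega\,\theta y+s(s+c)uy\bigr)\\
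&=x(\theta-s)(\theta-s-c)y-\theta(\theta-a)y.
\end{align*}
For a polynomial $y=\sum y_ix^i$, this is the recurrence
\begin{equation}\label{recurrence}
(i-1-s)(i-1-s-c)\,y_{i-1}=i(i-a)\,y_i.
\end{equation}

\begin{lem}\label{necessary}
If $Q_{abc}$ is dormant, then $(a,b,c)$ is admissible.
\end{lem}

\begin{proof}
By Cartier's theorem, $L$ has two solutions independent over $k(x^p)$, which we
may take to be polynomials. When $i\equiv0$ or $a$ modulo $p$, equation
\eqref{recurrence} does not involve $y_i$. So the recurrence breaks into
independent blocks, with exponents in $[0,a)$, in $[a,p)$, and in the translates
of these intervals by multiples of $p$. On each block a solution is determined by
its first coefficient, and multiplication by $x^p$ carries the solutions on a
block to those on its translate. Both $[0,a)$ and $[a,p)$ must therefore carry a
non-zero solution.

Let $\sigma<a\le\tau<p$ be the degrees of these solutions. By \eqref{recurrence},
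$\{\sigma,\tau\}\equiv\{s,s+c\}$ modulo $p$. Then $\sigma+\tau$ and $a+b-1$ are
congruent, and both lie in $[a,a+p-2]$, so they are equal. Hence $\tau-\sigma$ is
odd, lies between $0$ and $p$, and is congruent to $\pm c$, so it equals $c$. Thus
$\sigma=s$ and $\tau=s+c$, which gives \eqref{interlace}.
\end{proof}

\begin{lem}\label{jacobi}
If $(a,b,c)$ is admissible, then the system
\begin{equation}\label{bethe3}
a-1+(b-1)\frac{w_\nu}{w_\nu-1}=\sum_{\mu\ne\nu}\frac{2w_\nu}{w_\nu-w_\mu}
\qquad(\nu=1,\dots,s)
\end{equation}
has a solution in distinct elements of $k\smallsetminus\{0,1\}$ at which its
Jacobian matrix is invertible.
\end{lem}

\begin{proof}
Since $s+c<p$, the coefficient on the left of \eqref{recurrence} is non-zero for
$1\le i\le s$. So $L$ has exactly one monic solution of degree $s$, whether over
$k$ or over $k[\epsilon]$. Its order of vanishing $r$ at $0$, at $1$, or at any
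other point of $\A^1$ satisfies the indicial equation $r(r-a)\equiv0$,
$r(r-b)\equiv0$, or $r(r-1)\equiv0$ modulo $p$, respectively. As
$r\le s<\min(a,b)$, its roots are simple and different from $0$ and $1$.

Now let $y=\prod_{\nu=1}^s(x-w_\nu)\in R[x]$, where the $w_\nu$ reduce to any
distinct elements of $k\smallsetminus\{0,1\}$. The polynomial $Ly$ has degree at
most $s$ and vanishes at $0$, so it is zero if and only if it vanishes at every
$w_\nu$. Its vanishing at $w_\nu$ means that $\omega-1=xy''/y'$ there, which is
\eqref{bethe3}. Hence the roots of the monic solution satisfy \eqref{bethe3}, and
by uniqueness over $k[\epsilon]$ the Jacobian matrix has zero kernel.
\end{proof}

\section{Counting at General Points}\label{s-count}

We prove both bounds for points of widely different sizes, where each problem
splits into $n-2$ three-point problems. Theorem \ref{main} then follows quickly.

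\begin{sit}\label{spread}
We assume $n\ge3$ and fix a type $e$. Let $K$ be an algebraic closure of $k((t))$
with the $t$-adic absolute value, and let $A$ be its valuation ring, with maximal
ideal $\fm$ and residue field $k$. We take $K$ as ground field, and choose
$\lambda_j\in k((t))$ with
$$0<|\lambda_2|<|\lambda_3|<\dots<|\lambda_{n-1}|.$$
\end{sit}

A {\bf chain} is a sequence $m_1,\dots,m_{n-1}$ with $m_1=e_1$ and $m_{n-1}=e_n$
such that $(m_{j-1},e_j,m_j)$ is admissible for $1<j<n$. By \eqref{recursion},
there are $N(e)$ chains.

\begin{prop}\label{upper}
There are at most $N(e)$ dormant potentials of type $e$ over $K$, and none of them
has a non-constant dormant deformation of type $e$.
\end{prop}

\begin{proof}
The unknowns in \eqref{potential} are $\beta=(\beta_2,\dots,\beta_{n-2})$. For
$2\le j\le n-2$, choose $x_j\in K$ with $|\lambda_j|<|x_j|<|\lambda_{j+1}|$. Modulo
$\fm$, the value $u_i(x_j)$ is $1$ for $i\le j$ and $0$ for $i>j$. Recall that
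$\theta u_i=u_i-u_i^2$. It follows that the values of $4Q$ and of $\theta^rQ$, for
$r>0$, at $x_j$ are polynomials in $A[\beta]$ of degree at most one, reducing to
$\beta_j$ and to $0$ respectively. By Lemma \ref{pcurv}, and since $4^h=1$, the
value $\psi_j$ of $\psi$ at $x_j$ satisfies
\begin{equation}\label{key}
\psi_j\in A[\beta],\qquad \deg\psi_j\le h,\qquad
\psi_j\equiv1-\beta_j^h\pmod{\fm}.
\end{equation}

Suppose that $Q$ is dormant, so that all the $\psi_j$ vanish at $\beta$. If the
largest of the $|\beta_j|$ exceeded $1$, then the term in $\beta_j^h$ would
strictly dominate all other terms of the corresponding $\psi_j$. So all $\beta_j$
lie in $A$. By \eqref{key}, $\beta_j\equiv m_j^2$ for a unique odd $m_j$ between $0$
and $p$, and the Jacobian matrix of the $\psi_j$ at $\beta$ is invertible modulo
$\fm$. Consequently $\beta$ is the only common zero of the $\psi_j$ with its
reduction, and it has no non-constant deformation as a common zero.

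It remains to see that the $m_j$, with $m_1=e_1$ and $m_{n-1}=e_n$, form a chain.
Fix $1<j<n$ and substitute $\lambda_jx$ for $x$, which does not change $\theta$.
The $u_i$ now lie in the localization of $A[x]$ at $\fm A[x]$, and reduce in $k(x)$
to $1$, $u$ or $0$ according as $i<j$, $i=j$ or $i>j$. So $Q$ reduces to $Q_{abc}$
with $(a,b,c)=(m_{j-1},e_j,m_j)$. By Lemma \ref{pcurv}, formation of $\Psi$
commutes with this reduction. Thus $Q_{abc}$ is dormant, and Lemma
\ref{necessary} shows that $(a,b,c)$ is admissible.
\end{proof}

\begin{prop}\label{lower}
There are at least $N(e)$ maps of type $e$ over $K$, up to fractional linear
transformation.
\end{prop}

\begin{proof}
Fix a chain, and put $s_j=(m_{j-1}+e_j-m_j-1)/2$ for $1<j<n$. Then
\begin{equation}\label{telescope}
e_1-1+\sum_{i=2}^{j}(e_i-1-2s_i)=m_j-1\qquad(1\le j<n).
\end{equation}
We look for a polynomial $y=\prod_\nu(x-z_\nu)$ of degree $\sum s_j$, with simple
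roots away from the $P_i$, such that $W/y^2$ has no residue at any $z_\nu$. The
condition is that $W'/W=y''/y'$ at each root, or
\begin{equation}\label{bethe}
e_1-1+\sum_{i=2}^{n-1}(e_i-1)\frac{z_\nu}{z_\nu-\lambda_i}
=\sum_{\mu\ne\nu}\frac{2z_\nu}{z_\nu-z_\mu}.
\end{equation}
Divide the roots into groups of sizes $s_2,\dots,s_{n-1}$, and in the $j$th group
write $z_\nu=\lambda_jw_\nu$, with $w_\nu$ to be a unit of $k[[t]]$. Modulo $t$, a
fraction $z_\nu/(z_\nu-z)$ is $1$ if $|z|<|z_\nu|$ and $0$ if $|z|>|z_\nu|$. So by
\eqref{telescope}, the equations of the $j$th group reduce to the system
\eqref{bethe3} for the triple $(m_{j-1},e_j,m_j)$, which involves no other group.
Lemma \ref{jacobi} gives a solution modulo $t$ at which the denominators and the
Jacobian matrix are invertible, and Hensel's lemma lifts it to $k[[t]]$. This
produces $y$.

By \eqref{telescope}, $\deg W-2\deg y=e_n-1<p-1$. Thus $W/y^2$ is a polynomial of
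degree $e_n-1$ plus non-zero multiples of the $(x-z_\nu)^{-2}$, and we can
integrate it term by term. We obtain a separable $f$ with $f'=W/y^2$, having simple
poles at the $z_\nu$, a pole of order $e_n$ at infinity, and no other poles. Its
degree is $\deg y+e_n=D$. For $i<n$, the derivative $f'$ vanishes to order
$e_i-1<p$ at $P_i$, so $f$ is ramified there to order at least $e_i$. Hence $f$ has
type $e$.

Finally, the fiber of $f$ through $\infty$ is unchanged by fractional linear
transformations, and it has exactly $s_j$ points of absolute value $|\lambda_j|$.
So the class of $f$ determines the $s_j$, and hence the chain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $n\ge2$, part (i) follows from Propositions \ref{normal} and \ref{inject} and
Remark \ref{natural}.

Let $n\ge3$, and fix a type $e$. The conclusions of Propositions \ref{upper} and
\ref{lower} are first-order statements about $(\lambda_2,\dots,\lambda_{n-1})$ in
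the language of fields, since they concern rational functions of bounded degree. By
Chevalley's theorem, there is a constructible subset $U$ of $\A^{n-2}_{\fF_p}$ such
that, over any algebraically closed field of characteristic $p$, they hold exactly
at the points of $U$. As $\fF_p((t))$ is uncountable, it contains $n-2$ elements
algebraically independent over $\fF_p(t)$. After multiplying by suitable powers of
$t$, we can use these as the $\lambda_j$ of Situation \ref{spread}. So $U$ contains
the generic point, and hence a dense open set.

There are finitely many types, so for general $P_i$ both conclusions hold over $k$
for every $e$. Writing $\cM_e$ and $\cC_e$ for the classes of type $e$, we obtain
from (i)
$$N(e)\le\#\cM_e\le\#\cC_e\le N(e).$$
Every element of $\cC$ has a type, so $\cM\to\cC$ is bijective and (iii) holds.

By Proposition \ref{normal}, a deformation of $\nabla_Q$ is equivalent to
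$\nabla_{\tilde Q}$ for a dormant deformation $\tilde Q$ of $Q$ of the same type.
By the conclusion of Proposition \ref{upper}, $\tilde Q=Q$, so the deformation is
trivial. If $\tilde f$ is a deformation of a map $f$, then likewise
$Q_{\tilde f}=Q_f$, and $\tilde f$ is trivial by Proposition \ref{inject}. The
correspondence is therefore bijective over $k[\epsilon]$ as well, proving (ii).

If $n=2$, potentials are constants. By Proposition \ref{normal}, a dormant one over
$R$ is $e_1^2/4$ for some odd $e_1$ between $0$ and $p$, and this is the potential
of $f=x^{e_1}$. Together with Proposition \ref{inject}, this proves (ii).

If $n=1$, take $P_1=\infty$ and $\E=\sO((h+1)P_1)\oplus\sO(hP_1)$. By degrees, the
opers over $R$ are the connections
$\rd-\left[\begin{smallmatrix}0&b\\0&0\end{smallmatrix}\right]\rd x$ with
$b\in R^*$. They are all equivalent to the one with $b=1$, which has residue
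eigenvalues $\pm h$ and the horizontal basis $(x,1)$, $(1,0)$. On the other side,
$e_1\le\deg f=(e_1+1)/2$ forces $\alpha_1=h$ and $\deg f=1$. So over either $k$ or
$k[\epsilon]$ each side consists of a single class, and the theorem follows.
\end{proof}

\begin{rem}
The proof also exhibits general configurations. Situation \ref{spread} allows
$\lambda_j=t^{-j}$, so $U$ contains the generic point of the curve
$q\mapsto(q^2,\dots,q^{n-1})$. Hence (ii) and (iii) hold at the points
$0,q^2,q^3,\dots,q^{n-1},\infty$ for all but finitely many $q\in k$.
\end{rem}

\begin{thebibliography}{99}

\bibitem{ih} Y.~Ihara, \emph{Schwarzian equations}, J. Fac. Sci. Univ. Tokyo Sect.
IA Math. \textbf{21} (1974), 97--118.

\bibitem{ka1} N.~Katz, \emph{Nilpotent connections and the monodromy theorem:
applications of a result of Turrittin}, Publ. Math. IH\'ES \textbf{39} (1970),
175--232.

\bibitem{ka2} N.~Katz, \emph{Algebraic solutions of differential equations
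($p$-curvature and the Hodge filtration)}, Invent. Math. \textbf{18} (1972),
1--118.

\bibitem{mo} S.~Mochizuki, \emph{Foundations of $p$-adic Teichm\"uller theory},
AMS/IP Studies in Advanced Mathematics, vol.~11, 1999.

\bibitem{os7} B.~Osserman, \emph{Rational functions with given ramification in
characteristic $p$}, Compos. Math. \textbf{142} (2006), 433--450;
arXiv:math/0407445.

\bibitem{os6} B.~Osserman, \emph{Mochizuki's crys-stable bundles: a lexicon and
applications}, Publ. Res. Inst. Math. Sci. \textbf{43} (2007), 95--119.

\bibitem{os10} B.~Osserman, \emph{Logarithmic connections with vanishing
$p$-curvature}, arXiv:math/0409145.

\bibitem{rv} N.~Reshetikhin and A.~Varchenko, \emph{Quasiclassical asymptotics of
solutions to the KZ equations}, Geometry, topology, and physics, International
Press, 1995, 293--322.

\bibitem{sv} I.~Scherbak and A.~Varchenko, \emph{Critical points of functions,
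$sl_2$ representations, and Fuchsian differential equations with only univalued
solutions}, Mosc. Math. J. \textbf{3} (2003), 621--645; arXiv:math/0112269.

\bibitem{va} A.~Varchenko, \emph{Remarks on the Gaudin model modulo $p$},
arXiv:1708.06264.

\bibitem{wa2} Y.~Wakabayashi, \emph{Gaudin model modulo $p$, Tango structures, and
dormant Miura opers}, arXiv:1905.03364.

\bibitem{wa1} Y.~Wakabayashi, \emph{Arithmetic liftings and 2d TQFT for dormant
opers of higher level}, arXiv:2209.08528.

\end{thebibliography}
\end{document}
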